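\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Carleson's theorem for Bergman polynomials]{Carleson's theorem for Bergman polynomials and the boundary behavior of optimal approximants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a maximal inequality on the unit circle for expansions in the orthogonal polynomials of an arbitrary doubling measure on the unit disc. As a consequence, if a measurable weight on the disc is bounded above and below, then the expansion of every $H^2$ function in the corresponding Bergman polynomials converges almost everywhere on the circle. We also show that, in all the standard weighted Bergman spaces, the optimal polynomial approximants to $1/f$ converge almost everywhere on the circle whenever $f$ is outer and $|f|^2$ is a Muckenhoupt $A_\infty$ weight. The analogous statements for weights on the circle and for the Hardy space are known to be false. Finally, we construct a smooth outer function, with a single boundary zero, whose approximants in the Bergman space are unbounded at every other point of the circle.
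\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $\nu$ be a radial probability measure on the unit disc $\D$ whose support reaches the unit circle $\T$, and put $\omega_k=\int|z|^{2k}d\nu$. The holomorphic functions in $L^2(\nu)$ form the weighted Hardy space $H^2_\omega$, with norm $\|f\|_\omega^2=\sum_k|\hat f(k)|^2\omega_k$. For example, if $s>0$ and $dA$ is area measure, then
\begin{equation}\label{standard}
d\nu=\frac{(\log|z|^{-2})^{s-1}}{\pi\Gamma(s)}\,dA\qquad\text{gives}\qquad\omega_k=(k+1)^{-s},
\end{equation}
and $s=1$ is the Bergman space $A^2$. Write $\cP_n$ for the polynomials of degree at most $n$. The $n$-th \emph{optimal polynomial approximant} to $1/f$, for $f\in H^2_\omega\setminus\{0\}$, is the $p_n\in\cP_n$ for which $\|1-p_nf\|_\omega$ is smallest. These polynomials were studied in \cite{BCLSS} in connection with cyclicity: $f$ is cyclic exactly when $\|1-p_nf\|_\omega\to0$.

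B\'en\'eteau, Manolaki and Seco \cite{BMS} asked whether this convergence in norm is reflected in pointwise convergence on $\T$. They gave a positive answer, away from the zeros of $f$, in the Hardy and Bergman spaces when $f$ is a polynomial with simple zeros outside $\D$, and for more general weights when those zeros lie on $\T$. In the other direction, approximants in $H^2$ can be universal on any closed subset of $\T$ of measure zero \cite{BIMS}. The survey \cite{BC} asks how regular $f$ has to be for convergence to hold. In the Hardy space the answer is discouraging. Denisov \cite[Theorems 1.2 and 1.3]{De} has recently found a positive continuous weight on $\T$ for which the reversed orthonormal polynomials diverge at every point, and a weight of the same kind for which an orthogonal series with square summable coefficients diverges at every point. Since approximants in $H^2$ are multiples of reversed orthonormal polynomials (see \cite{BKLSS}), there is an invertible $f\in H^\infty$ whose approximants in $H^2$ converge nowhere on $\T$.

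Our aim is to show that neither phenomenon occurs in Bergman spaces. Observe that $p_n$ is the $n$-th partial sum of the expansion of $1/f$ in the orthogonal polynomials of $|f|^2d\nu$. The underlying problem is therefore to extend Carleson's theorem \cite{Ca} to polynomials orthogonal over the disc, or \emph{Bergman polynomials}. Their asymptotics, and the uniform convergence of the expansions, have been studied under regularity or structural assumptions on the weight or on the expanded function; see \cite{Su,AK,MD,Hub}. We know of no earlier almost everywhere result at the $H^2$ level for weights without regularity.

We use the following notation, where $\mu$ is a finite positive measure on $\D$.
\begin{itemize}
\item[(N1)] $\delta(z)=1-|z|$, $B(z,r)=\{\zeta\in\D:|\zeta-z|<r\}$, and $m$ is normalized arc length on $\T$.
\item[(N2)] $\mu$ is \emph{doubling} if $0<\mu(B(z,2r))\le C\mu(B(z,r))$ for all $z\in\overline\D$ and $r>0$. The measures \eqref{standard} are doubling.
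\item[(N3)] $P_0,P_1,\dots$ are the orthonormal polynomials of $\mu$, $\Pi_n$ is the orthogonal projection of $L^2(\mu)$ onto $\cP_n$, and $K_n(z,\zeta)=\sum_{k\le n}P_k(z)\overline{P_k(\zeta)}$.
\item[(N4)] $r_t=e^{-1/t}$ and $w_t(x)=t\,\mu(B(x,1/t))$, for $t\ge1$ and $x\in\T$.
\end{itemize}

Our main result requires nothing of $\mu$ except doubling. In particular, $\mu$ may be singular.

\begin{theorem}\label{main}
Let $\mu$ be a doubling measure on $\D$. There is a constant $C$, depending only on the doubling constant, such that for all $N\ge1$ and $G\in L^2(\mu)$,
\begin{equation}\label{maximal}
\int_\T\max_{N\le n\le2N}|\Pi_nG|^2\,w_N\,dm\le C\int_\D|G|^2d\mu .
\end{equation}
\end{theorem}

The general theory of orthogonal series gives \eqref{maximal} only with an extra factor $\log^2N$. Removing it yields the extension of Carleson's theorem that we were looking for.

\begin{theorem}\label{carleson}
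Let $\nu$ be a radial doubling measure, for instance area measure. Let $W$ be any measurable function on $\D$ with $0<\inf W\le\sup W<\infty$, and let $d\mu=W\,d\nu$. Then for every $g\in H^2$, $\Pi_ng\to g$ almost everywhere on $\T$, and
\[\Big\|\sup_n|\Pi_ng|\Big\|_{L^2(\T)}\le C\|g\|_{H^2}.\]
\end{theorem}

When $W\equiv1$, $\Pi_ng$ is a Taylor polynomial and this is Carleson's theorem, which is an ingredient of our proof. For optimal approximants we obtain the following.

\begin{theorem}\label{opa}
Let $\nu$ be radial and doubling, and let $f\in H^2_\omega$ have no zeros in $\D$. Suppose that $|f|^2d\nu$ is doubling and that $\log f\in H^2$. Then
\begin{equation}\label{opasum}
\sum_{N=4,8,16,\dots}\ \int_\T\max_{N\le n\le2N}|1-p_n(x)f(r_Nx)|^2dm(x)\le C\Big\|\log\frac f{f(0)}\Big\|_{H^2}^2 ,
\end{equation}
where $C$ depends only on the two doubling constants. In particular, $1-p_nf\to0$ almost everywhere on $\T$. If $f$ continues holomorphically, without zeros, across an open arc $\Gamma\subset\T$, then $1-p_nf\to0$ uniformly on compact subsets of $\D\cup\Gamma$.
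\end{theorem}

\begin{corollary}\label{Ainfty}
The conclusions of Theorem \ref{opa} hold, for every radial doubling $\nu$, if $f$ is outer and $|f|^2$ is a Muckenhoupt $A_\infty$ weight on $\T$. This includes every $f=Qh$, where $h$ and $1/h$ belong to $H^\infty$ and $Q$ is a polynomial without zeros in $\D$, whatever its multiplicities on $\T$.
\end{corollary}

The case $h\equiv1$ contains the pointwise convergence theorem of \cite{BMS} for $A^2$. Our last result shows that the doubling hypothesis can be neither dropped nor replaced by smoothness.

\begin{theorem}\label{counter}
There is a function $f\in C^\infty(\overline\D)$, holomorphic in $\D$, with $\log f\in H^2$ and with no zeros in $\overline\D\setminus\{1\}$, whose optimal approximants in $A^2$ satisfy $\sup_n|p_n(x)|=\infty$ for every $x\in\T\setminus\{1\}$.
\end{theorem}

\begin{rem}
In the concluding remarks of \cite{BMS} it is suggested that functions in the Wiener algebra might behave like polynomials, possibly under a restriction on multiple boundary zeros. Theorem \ref{counter} shows that in $A^2$ some restriction is necessary, both for pointwise convergence and for boundedness of $1-p_nf$ in the Wiener norm.
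\end{rem}

Section \ref{Sec2} collects estimates for doubling measures, in the spirit of \cite{MT,An}. In Section \ref{Sec3} we state three technical lemmas and deduce Theorem \ref{main} from them. They say that $K_n$ satisfies a Christoffel--Darboux formula up to an integrable error, and that $x^{-n}P_n(x)$ varies slowly with $n$ on each arc, up to constant factors. The lemmas are proved in Section \ref{lemmas}. Section \ref{Sec5} contains the proofs of Theorems \ref{carleson} and \ref{opa}, and Section \ref{Sec6} that of Theorem \ref{counter}. We close with some open questions in Section \ref{Sec7}.

\section{Doubling measures and smooth partial sums}\label{Sec2}

Let $\mu$ be doubling. Until the end of Section \ref{lemmas}, the constants implicit in $\lesssim$ and $\asymp$ depend only on the doubling constant and on fixed auxiliary parameters. Inner products and unlabeled norms are those of $L^2(\mu)$, and $\|G\|_v^2=\int|G|^2v\,d\mu$.

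There are $d>0$ and $\eta\in(0,1)$ such that
\begin{align}
\mu(B(z,R))&\lesssim(R/r)^d\mu(B(z',r)),&&|z-z'|\le R,\ r\le R,\label{D1}\\
\mu(B(x,R)\cap\{\delta<r\})&\lesssim(r/R)^\eta\mu(B(x,R)),&&x\in\T,\ r\le R\le2,\label{D2}\\
|q(z)|^2\mu(B(z,r))&\lesssim\int_{B(z,r)}|q|^2d\mu,&&r<\delta(z),\label{D3}
\end{align}
the last for $q$ holomorphic in $\D$. The first estimate is standard. For the second, the top half of a dyadic Carleson box carries a fixed proportion of its mass, and the rest of the box consists of its two children; now iterate. For the third, let $\zeta$ maximize $(r-|\zeta-z|)^{d/2}|q(\zeta)|$ and put $\rho=r-|\zeta-z|$. Then $|q|\le2^{d/2}|q(\zeta)|$ on $B(\zeta,\rho/2)$, so $|q|\ge|q(\zeta)|/2$ on some $B(\zeta,c\rho)$ by Cauchy's estimate, and \eqref{D1} finishes the argument.

Let $t\ge1$ and $A_t=\{z\in\D:1/(4t)<\delta(z)<2/t\}$. If $v>0$ is comparable to a constant on each disc $B(r_ty,1/(4t))$, $y\in\T$, then \eqref{D3} and Fubini's theorem give
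\begin{equation}\label{circle}
[q]_{t,v}^2:=\int_\T|q(r_ty)|^2v(r_ty)w_t(y)\,dm(y)\lesssim\|1_{A_t}q\|_v^2 .
\end{equation}
We write $[q]_t$ when $v\equiv1$. Call $v>0$ \emph{$t$-tempered} if $v(z)\le C_0(1+t|z-z'|)^{C_0}v(z')$ on $\overline\D$. In each application $C_0$ will be an admissible constant. By \eqref{D1}, $w_t$ satisfies this inequality on $\T$, and $w_t\asymp w_{t'}$ if $t\asymp t'$.

For a function $\psi$, put $\psi_tq=\sum_{k\ge0}\psi(k/t)\hat q(k)z^k$. Fix a smooth $\Phi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and write $V_t=\Phi_t$. Let $\chi_t$ be the indicator function of $\{|z|<r_t^2\}$.

\begin{lem}\label{layer}
Let $v$ be $t$-tempered, $q$ holomorphic in $\D$, and $x\in\T$.
\begin{itemize}
\item[(a)] If $\psi(s)e^s$ agrees on $[0,\infty)$ with a Schwartz function, then
\[t^{-1}|\psi_tq(x)|^2v(x)w_t(x)+\int_\T|\psi_tq|^2vw_t\,dm\lesssim[q]_{t,v}^2 .\]
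\item[(b)] If $\psi\in C_c^\infty(0,\infty)$, then $\|\psi_tq\|_v\lesssim[q]_{t,v}$.
\item[(c)] $\big\||z|^{-t/4}(V_tq-\chi_tq)\big\|_v\lesssim[q]_{t,v}$.
\item[(d)] If $q$ is a polynomial of degree at most $4t$, then \emph{(a)} holds with $q$ in place of $\psi_tq$, and $[q]_{t,v}^2\lesssim\int_\T|q|^2vw_t\,dm$.
\end{itemize}
\end{lem}

\begin{proof}
Put $\kappa_t(z,y)=t(1+t|z-y|)^{-M}$, with $M$ large. For $z=e^{-u/t}\zeta$, $\zeta\in\T$, we have
\[\psi_tq(z)=\int_\T q(r_ty)\sum_{k\in\Z}\sigma(k/t)(\zeta\bar y)^k\,dm(y),\]
where $\sigma$ is any Schwartz function equal to $\psi(s)e^{(1-u)s}$ for $s\ge0$. By Poisson summation, the inner sum is at most $\kappa_t(\zeta,y)\le(1+u)^M\kappa_t(z,y)$ times a Schwartz seminorm of $\sigma$. In (a), $u=0$. In (b), the seminorms are $O(e^{-cu})$. In (c) we take $\psi=\Phi$ if $u\le2$ and $\psi=\Phi-1$ if $u>2$, and the seminorms are $O(e^{-u/2})$. In each case the function to be estimated is $\lesssim\int|q(r_ty)|\kappa_t(z,y)\,dm(y)$. Now apply the Cauchy--Schwarz inequality, using $\int\kappa_t(z,y)\,dm(y)\lesssim1$, temperedness, and
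\[\int_\D\kappa_t(z,y)v(z)\,d\mu(z)+\int_\T\kappa_t(x,y)v(x)w_t(x)\,dm(x)\lesssim v(y)w_t(y).\]
The first part of (d) is (a) with $\psi(s)=\Phi(s/4)$. The second follows in the same way, since $q(r_t\,\cdot)$ is obtained from $q|_\T$ by the multiplier $e^{-k/t}\Phi(k/4t)$.
\end{proof}

\section{The maximal inequality}\label{Sec3}

For $x\in\T$ and $n\ge2$, put
\[\xi(z)=\xi_{n,x}(z)=1+\frac1n-z\bar x,\qquad\delta_n=\delta+\frac1n,\]
so that $\re\xi\ge\delta_n$ and $|\xi|\asymp|z-x|+1/n$. With $K=K_n(\cdot,x)$, define $a=a_{n,x}\in\cP_{n+1}$ by $a=K_{n+1}(\cdot,x)-z\bar xK$. Equivalently,
\begin{equation}\label{CD}
(1-z\bar x)K(z)=a(z)-P_{n+1}(z)\overline{P_{n+1}(x)} .
\end{equation}
We will need three lemmas, whose proofs are postponed to Section \ref{lemmas}. The first says that $a$ is concentrated near $x$.

\begin{lem}\label{kernel}
There is $\eps\in(0,1/4)$ such that for all $n\ge2$ and $x\in\T$,
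\[\int|K|^2|\xi|^{1-\eps}\delta_n^{2\eps}\,d\mu+\int|a|^2|\xi|^{\eps-1}d\mu\lesssim\frac{n^{-\eps}}{w_n(x)} .\]
\end{lem}

The second gives the size of the orthonormal polynomials.

\begin{lem}\label{size}
For $n\ge3$, $x\in\T$ and $1\le t\le4n$,
\[|P_n(x)|^2w_n(x)\asymp1,\qquad|P_n(r_tx)|^2w_t(x)\lesssim(t/n)^\eps .\]
\end{lem}

The third describes their dependence on $n$. Let $N\ge4$ be a power of $2$, and put, on $\T$,
\[\varphi_n=P_nw_N^{1/2},\qquad u_n(x)=x^{-n}\varphi_n(x).\]
Thus $|u_n|\asymp1$ for $N\le n\le4N$. For an arc $J$, write $\|F\|_{r,J}^r=m(J)^{-1}\int_J|F|^rdm$.

\begin{lem}\label{slow}
Let $J\subset\T$ be an arc and let $L\le N/2$ be a power of $2$. There are constants $\lambda_{n,L}$, depending on $J$, such that the functions $e_{n,L}=u_n-\lambda_{n,L}u_{n+L}$ satisfy, for every $2\le r<\infty$,
\[\Big\|\Big(\frac1L\sum_{n=N}^{3N}|e_{n,L}|^2\Big)^{1/2}\Big\|_{r,J}\le C_r(L/N)^{\eps/2}.\]
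\end{lem}

Let $H$ be the Riesz projection of $L^2(\T)$ onto $H^2$. We use two classical results. By the Carleson--Hunt theorem \cite{Ca,Hunt}, $\cC F=\sup_{k\ge0}|H(\bar x^kF)|$ is bounded on $L^s(\T)$ for $1<s<\infty$. By the Fefferman--Stein inequality \cite{FS}, $\|F\|_2\lesssim\|F^\#\|_2+\|F\|_1$ for $F\in L^2(\T)$, where $F^\#(x)$ is the supremum of the mean oscillations of $F$ over arcs containing $x$. Step 1 below is a version of the Rademacher--Menshov dyadic decomposition, and Step 2 is a familiar way of treating maximally modulated singular integrals; compare \cite{GMS}.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{layer}(d) and \eqref{circle}, inequality \eqref{maximal} holds for each single $n$. This settles $N<4$. Since $w_N\asymp w_{2N}$, we may assume that $N\ge4$ is a power of $2$. Define
\[Tg=\max_{N<k\le2N+1}|H(g\overline{\varphi_k})|,\qquad g\in L^2(\T).\]

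\emph{Step 1: a local estimate.} Fix $1<s<s'<2$ with $1/s-1/2<\eps/2$. We claim that if $g$ is supported in an arc $J$, then
\begin{equation}\label{local}
\|Tg\|_{L^s(\T)}\lesssim m(J)^{1/s}\|g\|_{s',J}.
\end{equation}
Apply Lemma \ref{slow} on $J$ for $L=1,2,4,\dots,N/2$. For $\tau\in\{0,\dots,N-1\}$, let $G_L$ be the set of $n\in[N,3N]$ with $n\equiv\tau\pmod L$, and put
\[X(\tau)=\sum_L\Big(\sum_{n\in G_L}\|e_{n,L}\|_{2,J}^2\Big)^{1/2},\qquad Y(\tau)=\sum_L\Big(\sum_{n\in G_L}\|ge_{n,L}\|_{s,J}^s\Big)^{1/s}.\]
Averaging in $\tau$ turns $\sum_{n\in G_L}$ into $L^{-1}\sum_{n=N}^{3N}$. By Jensen's inequality and Lemma \ref{slow}, the mean of $X$ is $\lesssim\sum_L(L/N)^{\eps/2}\lesssim1$. Using also H\"older's inequality, first in $n$ and then on $J$ with $1/r=1/s-1/s'$, the mean of $Y$ is
\[\lesssim\sum_L(N/L)^{1/s-1/2}(L/N)^{\eps/2}\|g\|_{s',J}\lesssim\|g\|_{s',J}.\]
Choose $\tau$ so that $X(\tau)\lesssim1$ and $Y(\tau)\lesssim\|g\|_{s',J}$.

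Given $N<k\le2N+1$, let $k_L$ be the least integer $\ge k$ congruent to $\tau$ modulo $L$. Then $k_1=k$, $k_L\in G_L$, and $k_{2L}$ is $k_L$ or $k_L+L$. In the second case $u_{k_L}=\lambda_{k_L,L}u_{k_{2L}}+e_{k_L,L}$. Iterating,
\[u_k=\Lambda_Nu_{k_N}+\sum_{L:\,k_{2L}\ne k_L}\Lambda_Le_{k_L,L},\]
where $\Lambda_L$ is the product of the $\lambda_{k_{L'},L'}$ over those $L'<L$ with $k_{2L'}\neq k_{L'}$. Since $\alpha_n:=\|u_n\|_{2,J}\asymp1$, we have
\[|\lambda_{n,L}|\le\frac{\alpha_n}{\alpha_{n+L}}\big(1+C\|e_{n,L}\|_{2,J}\big).\]
The quotients telescope, so $|\Lambda_L|\lesssim e^{CX(\tau)}\lesssim1$. Consequently
\[Tg\lesssim\sum_{n\in G_N}\cC(g\overline{u_n})+\sum_L\Big(\sum_{n\in G_L}\big(\cC(g\overline{e_{n,L}})\big)^s\Big)^{1/s}.\]
The set $G_N$ has at most three elements, so the Carleson--Hunt theorem gives \eqref{local}.

\emph{Step 2: $T$ is bounded on $L^2(\T)$.} Let $\mathcal M$ be the Hardy--Littlewood maximal operator, $I$ an arc, and $J$ its concentric triple (or $\T$). Since $|\varphi_k|\lesssim1$, the smoothness of the Cauchy kernel shows that $H(1_{\T\setminus J}\,g\overline{\varphi_k})$ oscillates on $I$ by at most $C\inf_I\mathcal Mg$, uniformly in $k$. Applying \eqref{local} to $1_Jg$, we get $(Tg)^\#\lesssim(\mathcal M|g|^{s'})^{1/s'}$. Also $\|Tg\|_1\lesssim\|g\|_2$, by \eqref{local} with $J=\T$. Since $s'<2$, it follows that $\|Tg\|_2\lesssim\|g\|_2$.

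\emph{Step 3: partial sums.} For $N\le n\le2N$, let
\[S_ng(x)=\sum_{k\le n}\varphi_k(x)\int_\T g\overline{\varphi_k}\,dm=w_N(x)^{1/2}\int_\T K_n(x,y)g(y)w_N(y)^{1/2}dm(y).\]
With $r=r_N$ and $\tilde a=ra+(1-r)K$, formula \eqref{CD} gives
\[K_n(x,y)=\frac{\overline{\tilde a(y)}-rP_{n+1}(x)\overline{P_{n+1}(y)}}{1-rx\bar y},\qquad x,y\in\T.\]
Since $N^{-2}|\xi|^{\eps-1}\lesssim|\xi|^{1-\eps}\delta_n^{2\eps}$, Lemmas \ref{kernel} and \ref{layer}(d) yield
\[\int_\T|\tilde a(y)|^2|1-rx\bar y|^{\eps-1}w_N(y)\,dm(y)\lesssim N^{-\eps}/w_N(x).\]
By the Cauchy--Schwarz inequality,
\[|S_ng(x)|\lesssim|H(g\overline{\varphi_{n+1}})(rx)|+\Big(\int_\T\frac{N^{-\eps}|g(y)|^2}{|1-rx\bar y|^{1+\eps}}\,dm(y)\Big)^{1/2}.\]
The first term is at most the Poisson integral of $Tg$ at $rx$. The second does not depend on $n$, and its kernel has bounded integral. Hence
\begin{equation}\label{Sn}
\Big\|\max_{N\le n\le2N}|S_ng|\Big\|_2\lesssim\|g\|_2 .
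\end{equation}

\emph{Step 4: conclusion.} A polynomial $q=\sum_{N<k\le2N}c_kP_k$ is orthogonal to $V_{N/2}q$. By Lemma \ref{layer}(b) and (d),
\[\sum|c_k|^2=\|q\|^2\le\|(V_{2N}-V_{N/2})q\|^2\lesssim[q]_N^2\lesssim\int_\T\Big|\sum c_k\varphi_k\Big|^2dm .\]
By duality, for each $G\in L^2(\mu)$ there is $g\in L^2(\T)$ with $\|g\|_2\lesssim\|G\|$ and $\int g\overline{\varphi_k}\,dm=\ip G{P_k}$ for $N<k\le2N$. Then $(\Pi_nG-\Pi_NG)w_N^{1/2}=S_ng-S_Ng$, and \eqref{maximal} follows from \eqref{Sn} and the case $n=N$.
\end{proof}

\section{Proofs of the technical lemmas}\label{lemmas}

We first obtain weighted bounds for $\Pi_n$ and for the orthogonal projection $\Pi$ of $L^2(\mu)$ onto its closed subspace of holomorphic functions. All bounds are uniform in $n\ge2$ and $x\in\T$. For fixed $n$, each weight below is bounded above and below, so all weighted norms are finite. By self-adjointness, an orthogonal projection has the same norm on $L^2(v\mu)$ and on $L^2(\mu/v)$.

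The first argument uses a sectorial multiplier, an idea that goes back to Helson and Szeg\H o \cite{HS}.

\begin{lem}\label{Pin}
For each $\beta\in(0,1)$, $\Pi_n$ is bounded on $L^2(|\xi|^{\pm\beta}\mu)$.
\end{lem}

\begin{proof}
Let $R\ge3$ be a large integer, to be fixed in terms of $\beta$ and the doubling constant, and let $l=\lfloor4^{-R-1}n\rfloor$. If $l=0$, then $|\xi|\asymp1$ and there is nothing to prove. Otherwise, the Taylor polynomial of degree $l$ of $(1-z\bar x)^\beta$ differs from this function by $O(l^{-\beta})$ on $\overline\D$. Adding a suitable multiple of $l^{-\beta}$, we get $h=\sum_{k\le l}h_kz^k$ with
\[\re h\asymp v:=|h|\asymp(|z-x|+1/l)^\beta,\qquad\sum k|h_k|\lesssim l^{1-\beta},\]
the constants being independent of $R$. Put $h^*(z)=\sum\overline{h_k}z^{-k}$.

Let $q\in\cP_n$. The annuli $A_t$ with $t=2^jl$, $R\le j<2R$, have bounded overlap, so one of them satisfies $\|1_{A_t}q\|_v^2\lesssim\|q\|_v^2/R$. For this $t$, define
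\[p=hV_tq+h^*(q-V_tq).\]
Since $l\le t$ and $l+2t\le n$, we have $p\in\cP_n$. Moreover,
\begin{align*}
p&=(\re h)q+i(\im h)(2\chi_t-1)q+p_0,\\
p_0&=2i(\im h)(V_tq-\chi_tq)+(h^*-\bar h)(q-V_tq).
\end{align*}
If $|z|=e^{-u/t}$, then
\[|h^*-\bar h|\le\sum|h_k|(|z|^{-k}-|z|^k)\lesssim l^{1-\beta}\frac ut\,e^{u/8}\lesssim2^{-R}v\,|z|^{-t/4}.\]
The weight $v$ is $t$-tempered, and $|z|^{-t/4}\le e^{1/2}$ where $\chi_t=0$. Lemma \ref{layer}(c) and \eqref{circle} therefore give $\|p_0\|_{1/v}\lesssim R^{-1/2}\|q\|_v$. For $R$ large we conclude that
\[\|p\|_{1/v}\lesssim\|q\|_v,\qquad\re\ip pq\gtrsim\|q\|_v^2 .\]
If $q=\Pi_nG$, then $\ip pq=\ip pG$, and so $\|q\|_v\lesssim\|G\|_v$. With $R$ fixed, $v\asymp|\xi|^\beta$.
\end{proof}

For $\Pi$ we can go slightly beyond $\beta=1$. Put
\[v_\eps=|\xi|^{1-\eps}\delta_n^{2\eps},\qquad|\eps|\le\eta/4 .\]
We need a $\bar\partial$-estimate, based on the usual weighted Cauchy kernel (see \cite{BA}).

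\begin{lem}\label{dbar}
Let $\phi$ be Lipschitz on $\D$ with $\delta|\nabla\phi|\le\tau$, where $\tau$ is comparable to a constant on each disc $B(\zeta,\delta(\zeta)/2)$, with uniform constants. If $q\in L^2(\mu)$ is holomorphic, then $\phi q=p+u$ with $p$ holomorphic and $\|u\|_{v_\eps}\lesssim\|\tau q\|_{v_\eps}$.
\end{lem}

\begin{proof}
By \eqref{D1} and \eqref{D3}, $q$ grows at most like a power of $1/\delta$. For $M$ large,
\[u(z)=\frac1\pi\int_\D\frac{q(\zeta)\bar\partial\phi(\zeta)}{z-\zeta}\Big(\frac{1-|\zeta|^2}{1-z\bar\zeta}\Big)^MdA(\zeta)\]
solves $\bar\partial u=q\bar\partial\phi$, so $\phi q-u$ is holomorphic. Write $D=|1-z\bar\zeta|$, $\gamma=\eta/4$ and $F(\zeta)=\sup_{B(\zeta,\delta(\zeta)/4)}\tau|q|$. Treating separately the disc $B(z,\delta(z)/20)$, outside which $|z-\zeta|\asymp D$, we find that $|u(z)|\lesssim\int F(\zeta)\delta(\zeta)^{M-1}D^{-M-1}dA(\zeta)$. Since $\int\delta(\zeta)^{M-1-\gamma}D^{-M-1}dA(\zeta)\lesssim\delta(z)^{-\gamma}$ \cite[Theorem 1.7]{HKZ}, it follows that
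\[|u(z)|^2\lesssim\delta(z)^{-\gamma}\int F(\zeta)^2\delta(\zeta)^{M-1+\gamma}D^{-M-1}dA(\zeta).\]
We have $v_\eps(z)\lesssim v_\eps(\zeta)(D/\delta(\zeta))^2(D/\delta(z))^{2\gamma}$, and $3\gamma<\eta$. Splitting dyadically according to the sizes of $D$ and $\delta(z)$, and using \eqref{D1} and \eqref{D2}, we get
\[\int\delta(z)^{-\gamma}D^{-M-1}v_\eps(z)\,d\mu(z)\lesssim v_\eps(\zeta)\delta(\zeta)^{-M-1-\gamma}\mu(B(\zeta,\delta(\zeta))).\]
Thus $\|u\|_{v_\eps}^2\lesssim\int F^2v_\eps\,\mu(B(\zeta,\delta(\zeta)))\,\delta^{-2}dA$, which is $\lesssim\|\tau q\|_{v_\eps}^2$ by \eqref{D3} and Fubini's theorem.
\end{proof}

\begin{lem}\label{Pi}
There is $\eps\in(0,\eta/4)$ such that $\Pi$ is bounded on $L^2(v_\eps^{\pm1}\mu)$.
\end{lem}

\begin{proof}
Consider first $v_0=|\xi|$, and let $q=\Pi G$. Since $\xi q$ is holomorphic,
\[\int\delta|q|^2d\mu\le\re\ip{\xi q}q=\re\ip{\xi q}G\le\|q\|_{v_0}\|G\|_{v_0}.\]
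Apply Lemma \ref{dbar} with $\phi=|\xi|/\xi$ and $\tau=C\delta/|\xi|$. Then $|\xi|q=\xi p+\xi u$, where $\|u\|_{v_0}^2\lesssim\int\delta|q|^2d\mu$ and $\|p\|_{v_0}\lesssim\|q\|_{v_0}$. Hence
\[\|q\|_{v_0}^2=\ip{\xi p}G+\ip{\xi u}q\lesssim\|q\|_{v_0}\big(\|G\|_{v_0}+\|q\|_{v_0}^{1/2}\|G\|_{v_0}^{1/2}\big),\]
and so $\|q\|_{v_0}\lesssim\|G\|_{v_0}$.

We now perturb the weight, using the relation between weights and commutators familiar from \cite{CRW}. Write $v_\eps=v_0e^{\eps b}$, where $b=\log(\delta_n^2/|\xi|)$ satisfies $\delta|\nabla b|\le3$. Let $\Lambda(\eps)\ge1$ be the norm of $T_\eps=v_\eps^{1/2}\Pi v_\eps^{-1/2}$ on $L^2(\mu)$. Then
\[2\frac{dT_\eps}{d\eps}=v_\eps^{1/2}\big((I-\Pi)b\Pi-\Pi b(I-\Pi)\big)v_\eps^{-1/2}.\]
By Lemma \ref{dbar}, if $q$ is holomorphic, then $bq$ is within $C\|q\|_{v_\eps}$ of a holomorphic function in $L^2(v_\eps\mu)$. The same is true with $1/v_\eps$ in place of $v_\eps$: apply the lemma to $q/\xi$ with the weight $v_{-\eps}=|\xi|^2/v_\eps$, and multiply by $\xi$. So $(I-\Pi)b\Pi$ has norm $\lesssim\Lambda(\eps)^2$ on both $L^2(v_\eps^{\pm1}\mu)$, and so does its adjoint $\Pi b(I-\Pi)$. Thus $\|dT_\eps/d\eps\|\lesssim\Lambda(\eps)^2$. Since $\Lambda(0)\lesssim1$, we get $\Lambda(\eps)\le2\Lambda(0)$ for a fixed small $\eps>0$.
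\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
Take $\eps$ from Lemma \ref{Pi}. Put $v=v_\eps$, $\tilde v=n^{-2\eps}|\xi|^{1-\eps}$ and $\Theta=n^{-\eps}/w_n(x)$. Both weights are $n$-tempered, they are comparable where $\delta\le4/n$, and $v(x)=\tilde v(x)=n^{-1-\eps}$. By Lemmas \ref{layer}(d) and \ref{Pin},
\[|\ip GK|^2=|\Pi_nG(x)|^2\lesssim\Theta\|\Pi_nG\|_{1/\tilde v}^2\lesssim\Theta\|G\|_{1/\tilde v}^2 ,\]
so $\|K\|_{\tilde v}^2\lesssim\Theta$.

Now let $p=\Pi(vK)$ and $t=n/2$. By Lemma \ref{Pi}, $\|p\|_{1/v}\lesssim\|K\|_v$. Since $V_tp\in\cP_n$,
\[\|K\|_v^2=\ip pK=V_tp(x)+\ip{p-V_tp}K .\]
Lemma \ref{layer}(a) gives $|V_tp(x)|^2\lesssim\Theta\|p\|_{1/v}^2$, and Lemma \ref{layer}(c) gives
\[\|p-V_tp\|_{1/\tilde v}\lesssim\|1_{\{\delta\le4/n\}}p\|_{1/\tilde v}\lesssim\|p\|_{1/v}.\]
Therefore $\|K\|_v^2\lesssim\Theta^{1/2}\|K\|_v$, which is the estimate for $K$.

To estimate $a$, write $q\in\cP_{n+1}$ as $q(0)+zq_1$. Using $q(x)=q(0)\ip1K+x\ip{q_1}K$, we find
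\[\ip qa=q(x)-x\ip q{zK}=x\ip{(1-|z|^2)q_1}K+q(0)\ip{1-x\bar z}K .\]
We have $\delta^2/v\le|\xi|^{1-\eps}$, and $\int|\xi|^2v^{-1}d\mu\lesssim\mu(\D)$ by \eqref{D2}. By \eqref{D3} and the maximum principle,
\[\|q_1\|_{|\xi|^{1-\eps}}+|q(0)|\mu(\D)^{1/2}\lesssim\|q\|_{|\xi|^{1-\eps}} .\]
Hence $|\ip qa|\lesssim\|q\|_{|\xi|^{1-\eps}}\|K\|_v$. Taking $q=\Pi_{n+1}G$ and using Lemma \ref{Pin}, we obtain $\|a\|_{|\xi|^{\eps-1}}\lesssim\|K\|_v$ by duality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{size}]
We estimate $P_{n+1}$ for $n\ge2$, and write $w=w_n(x)$. Since $|P_{n+1}(x)|^2=a(x)$, Lemma \ref{layer}(d) with the weight $|\xi|^{\eps-1}$ and Lemma \ref{kernel} give $|P_{n+1}(x)|^2\lesssim1/w$.

For the lower bound, let $Y=\int(1-|z|^2)|K|^2d\mu$. The extremal property of the reproducing kernel, tested on $zK$, gives $K_{n+1}(x,x)\ge K(x)^2/(K(x)-Y)\ge K(x)+Y$. That is,
\begin{equation}\label{lower}
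|P_{n+1}(x)|^2\ge\int(1-|z|^2)|K_n(z,x)|^2d\mu(z).
\end{equation}
This inequality does not use doubling. By Lemma \ref{layer}(d), $Y\gtrsim n^{-1}\|1_{A_n}K\|^2\gtrsim n^{-2}wK(x)^2$. For $M$ large and $l=\lceil n/M\rceil$, the polynomial $(l^{-1}\sum_{k<l}(z\bar x)^k)^M\in\cP_n$ equals $1$ at $x$ and is $\lesssim(1+n|z-x|)^{-M}$, so its squared norm is $\lesssim w/n$. Thus $K(x)\gtrsim n/w$ and $Y\gtrsim1/w$.

Finally, at $z=r_tx$ we have $|\xi|\asymp\delta_n\asymp1/t$. Lemma \ref{kernel} and \eqref{D3} show that
\[\big(|a(z)|^2+t^{-2}|K(z)|^2\big)w_t(x)\lesssim(t/n)^\eps/w .\]
Insert this in \eqref{CD} and divide by $|P_{n+1}(x)|^2\asymp1/w$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{slow}]
Let $N\le n\le3N$ and $x\in\T$. In this proof $K=K_{n+L-1}(\cdot,x)$ and $a=a_{n+L-1,x}$. Choose $c_n$ so that $z^LP_n-c_nP_{n+L}\in\cP_{n+L-1}$, and define
\[Eq=\bar z^Lq-z^{-L}(q-V_{2L}q).\]
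Since $z^{-L}(K-V_{2L}K)\in\cP_{n-1}$ is orthogonal to $P_n$,
\begin{equation}\label{step}
x^LP_n(x)-c_nP_{n+L}(x)=\ip{z^LP_n}K=\ip{P_n}{EK}.
\end{equation}

We represent $E$ by localized kernels that do not depend on $n$. At $z=\rho\zeta$, $\zeta\in\T$, we have $Ez^k=\zeta^{k-L}\gamma(k,\rho)$, where
\[\gamma(k,\rho)=\Phi\Big(\frac k{2L}\Big)\rho^{k+L}-\Big(1-\Phi\Big(\frac k{2L}\Big)\Big)(1-\rho^{2L})\rho^{k-L}.\]
Let $t$ run over $L,2L,4L,\dots,4N$. Put $\theta_L(k)=\Phi(k/L)\Phi(-4k/L)$ and, for $t>L$, $\theta_t(k)=\Phi(k/t)-\Phi(2k/t)$. These functions sum to $1$ for $0\le k\le4N$. Hence, for $q\in\cP_{4N}$,
\[Eq=\sum_t\int_\T q(r_ty)E_{t,y}\,dm(y),\qquad E_{t,y}(\rho\zeta)=\zeta^{-L}\sum_{k\in\Z}\theta_t(k)r_t^{-k}\gamma(k,\rho)(\zeta\bar y)^k .\]
Write $\rho=e^{-u/t}$. On the support of $\theta_t$, the exponents $k\pm L$ that actually occur in $\gamma$ are at least $t/8$. If $t\ge8L$, only the second term occurs, and it contains the factor $1-\rho^{2L}\le2uL/t$. So, as a function of $k/t$, the coefficient in $E_{t,y}$ is supported in $[-1/2,2]$ and each of its derivatives is $O((L/t)e^{-u/10})$. As in Lemma \ref{layer}, we get $|E_{t,y}(z)|\lesssim(L/t)\kappa_t(z,y)$, and therefore $\|E_{t,y}\|^2\lesssim L^2w_t(y)/t$.

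Put $s_{n,t}(y)=\ip{P_n}{E_{t,y}}w_t(y)^{-1/2}$. For a sequence indexed by $n$, write $|\alpha_n|_*^2=L^{-1}\sum_{n=N}^{3N}|\alpha_n|^2$. Bessel's inequality gives the essential bound
\begin{equation}\label{bessel}
|s_{n,t}(y)|_*\lesssim(L/t)^{1/2},\qquad y\in\T.
\end{equation}
Substituting \eqref{CD} for $K(r_ty)$ in \eqref{step}, we obtain
\[x^LP_n(x)=(c_n-C_n(x))P_{n+L}(x)+\ell_n(x),\]
where
\begin{align*}
C_n(x)&=\sum_t\int_\T\frac{s_{n,t}(y)w_t(y)^{1/2}\,\overline{P_{n+L}(r_ty)}}{1-r_tx\bar y}\,dm(y),\\
\ell_n(x)&=\sum_t\int_\T\frac{s_{n,t}(y)w_t(y)^{1/2}\,\overline{a(r_ty)}}{1-r_tx\bar y}\,dm(y).
\end{align*}

By \eqref{circle} and Lemma \ref{kernel},
\[\int_\T|a(r_ty)|^2|1-r_tx\bar y|^{\eps-1}w_t(y)\,dm(y)\lesssim N^{-\eps}/w_N(x).\]
The Cauchy--Schwarz inequality then gives
\[w_N(x)^{1/2}|\ell_n(x)|\lesssim N^{-\eps/2}\sum_t\Big(\int_\T\frac{|s_{n,t}(y)|^2}{|1-r_tx\bar y|^{1+\eps}}\,dm(y)\Big)^{1/2}.\]
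By Minkowski's inequality and \eqref{bessel},
\begin{equation}\label{ell}
w_N(x)^{1/2}|\ell_n(x)|_*\lesssim\sum_t(L/t)^{1/2}(t/N)^{\eps/2}\lesssim(L/N)^{\eps/2}.
\end{equation}

By \eqref{bessel} and Lemma \ref{size}, the numerator in the $t$-th term of $C_n$ has $|\cdot|_*$ norm $\lesssim(L/t)^{1/2}(t/N)^{\eps/2}$ at every $y$. So $(C_n)_n$ is the Riesz projection of a Hilbert space valued function, a sum of Poisson means, that is bounded by $C(L/N)^{\eps/2}$. The Riesz projection maps $L^\infty$ into BMO for such functions, and the John--Nirenberg inequality holds for them. If $C_{n,J}$ is the mean of $C_n$ over $J$, we conclude that
\begin{equation}\label{bmo}
\big\|\,|C_n-C_{n,J}|_*\big\|_{r,J}\le C_r(L/N)^{\eps/2}.
\end{equation}
With $\lambda_{n,L}=c_n-C_{n,J}$ we have $e_{n,L}=(C_{n,J}-C_n)u_{n+L}+x^{-n-L}w_N^{1/2}\ell_n$. The lemma follows from \eqref{ell}, \eqref{bmo} and $|u_{n+L}|\lesssim1$.
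\end{proof}

\section{Boundary behavior of expansions and optimal approximants}\label{Sec5}

Theorems \ref{carleson} and \ref{opa} both come from a comparison of partial sums with Abel means. In this section $N\ge4$ and $t$ are powers of $2$, $\nu$ is radial and doubling, and $\nu_t=\nu\{\delta<1/t\}$.

\begin{prop}\label{abel}
Let $f$ be holomorphic and zero-free in $\D$, let $W$ be bounded above and below, and suppose that $d\mu=W|f|^2d\nu$ is doubling. Let $g\in L^2(\mu)$ be holomorphic, and suppose that $h(z)=\int_0^zg'f$ belongs to $H^2$. Then
\[\sum_N\int_\T\max_{N\le n\le2N}|\Pi_ng(x)-g(r_Nx)|^2|f(r_Nx)|^2dm(x)\lesssim\|h\|_{H^2}^2 ,\]
and $\|g-V_{N/2}g\|^2=o(\nu_N)$ as $N\to\infty$.
\end{prop}

\begin{proof}
Applying \eqref{D3} to $f$ with the measure $\nu$, and to $1/f$ with the measure $\mu$, we see that
\begin{equation}\label{wt}
w_t(y)\asymp\nu_t|f(r_ty)|^2 .
\end{equation}
Put $\gamma_t^2=t^{-2}\int_\T|h'(r_ty)|^2dm(y)$. Then $t^{-1}[zg']_t\lesssim\nu_t^{1/2}\gamma_t$, and $\sum_t\gamma_t^2\lesssim\|h\|_{H^2}^2$ by Parseval's identity. We have $(V_{2t}-V_t)g=t^{-1}\psi_t(zg')$ with $\psi(s)=(\Phi(s/2)-\Phi(s))/s$. By Lemma \ref{layer}(b), and \eqref{D2} for $\nu$,
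\begin{equation}\label{jackson}
\|g-V_{N/2}g\|\lesssim\sum_{t\ge N/2}\nu_t^{1/2}\gamma_t\lesssim\nu_N^{1/2}\beta_N,\qquad\beta_N:=\sum_{t\ge N/2}(N/t)^{\eta/2}\gamma_t .
\end{equation}
Here $\sum_N\beta_N^2\lesssim\|h\|_{H^2}^2$, which proves the last assertion.

For $n\ge N$ we have $\Pi_ng-V_{N/2}g=\Pi_n(g-V_{N/2}g)$. By Theorem \ref{main} and \eqref{jackson},
\[\int_\T\max_{N\le n\le2N}|\Pi_ng-V_{N/2}g|^2w_N\,dm\lesssim\nu_N\beta_N^2 .\]
Also, $V_{N/2}g-g(r_N\,\cdot)=t^{-1}\psi_t(zg')$, now with $t=2N$ and $\psi(s)=(\Phi(4s)-e^{-2s})/s$. By Lemma \ref{layer}(a), the squared norm of this function in $L^2(w_Nm)$ is $\lesssim\nu_N\gamma_{2N}^2$. Divide both estimates by $\nu_N$, use \eqref{wt}, and sum over $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carleson}]
Apply Proposition \ref{abel} with $f\equiv1$, noting that $H^2\subset L^2(\nu)$. The functions $\max_{N\le n\le2N}|\Pi_ng-g(r_N\,\cdot)|$ are square summable in $L^2(\T)$, and so tend to $0$ almost everywhere. The conclusions follow from Fatou's theorem and the radial maximal theorem for $H^2$, the terms with $n<4$ being trivial.
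\end{proof}

\begin{proof}[Proof of Theorem \ref{opa}]
Take $W\equiv1$ and $g=1/f$. Then $\Pi_ng=p_n$ and $h=-\log(f/f(0))$, so Proposition \ref{abel} is \eqref{opasum}. As $f$ has finite nonzero radial limits almost everywhere, $1-p_nf\to0$ almost everywhere on $\T$.

Now let $x$ range over a compact subset of $\Gamma$, let $N\le n\le2N$, and put $G=g-V_{N/2}g$. Then
\[p_n(x)-g(x)=\ip G{K_n(\cdot,x)}-G(x).\]
The function $g$ grows at most like a power of $1/\delta$, by \eqref{D3}. Its boundary distribution is thus the sum of a smooth function and a distribution supported away from a neighborhood of our compact set. Repeated summation by parts shows that $\sum_k(1-\Phi(k/t))\zeta^k$, and each of its derivatives, is $O(t^{-A})$ for every $A$ when $|\zeta|\le1$ and $\zeta$ stays away from $1$. Hence, for some $c>0$ and every $A$, $G=O(N^{-A})$ on the closure of $B(x,c)$. Since $\|K_n(\cdot,x)\|$ grows at most like a power of $N$, both $G(x)$ and the contribution of $B(x,c)$ to the inner product tend to $0$ uniformly. Outside $B(x,c)$, formula \eqref{CD} and Lemmas \ref{kernel} and \ref{size} bound the norm of $K_n(\cdot,x)$ by a constant times $w_N(x)^{-1/2}\asymp\nu_N^{-1/2}$, while $\|G\|=o(\nu_N^{1/2})$. So $1-p_nf\to0$ uniformly on compact subsets of $\Gamma$.

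Finally, $\|1-p_nf\|_\omega\le\|G\|\to0$, so \eqref{D3} gives $|1-p_nf|=o(1)\delta^{-A}$ in $\D$ for some integer $A$. On a sector with corners $0$ and $x_1,x_2\in\Gamma$, whose arc lies in $\Gamma$, apply the maximum principle to $(z-x_1)^A(z-x_2)^A(1-p_nf)$. This gives uniform convergence on compact subsets of $\D\cup\Gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ainfty}]
Recall that $v=|f|^2\in A_\infty$ means that the arithmetic and geometric means of $v$ over arcs are comparable. It implies that $v\,dm$ is doubling and $\log v\in\mathrm{BMO}$; see \cite[Chapter V]{St}. Hence $\log f\in H^2$, and $|f(z)|^2$ is comparable to the mean of $v$ over the arc with center $z/|z|$ and length $\delta(z)$.

Let $d\mu=|f|^2d\nu$. If $r\le\delta(z)/4$, then $|f|$ is comparable to a constant on $B(z,2r)$, and the doubling inequality is inherited from $\nu$. If $\delta(z)/4<r\le1$, then $B(z,2r)\subset B(x,6r)$ for a point $x\in\T$ nearest to $z$. Integrating first over circles, $\mu(B(x,6r))$ is at most a constant times $\nu(B(x,r))$ times the mean of $v$ over the arc with center $x$ and length $r$. On the other hand, $B(z,r)$ contains a disc whose radius and distance to $\T$ are comparable to $r$, and its $\mu$-measure is comparable to the same product. So $\mu$ is doubling. For the last statement, $|Q|^2\in A_\infty$ for every nonzero polynomial $Q$.
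\end{proof}

\section{A zero of infinite order}\label{Sec6}

We now work in $A^2$, with norm $\|\cdot\|$, and write $d_k(f)=\|1-p_kf\|$. This quantity is continuous in $f\in A^2\setminus\{0\}$. We will make it drop abruptly, by placing what are nearly point masses at roots of unity close to $1$, where $f$ is so small that its smoothness is not affected. Let $\mathcal R_j$ be the set of rational functions without poles in $\overline\D$ whose only zero in $\overline\D$ is at $1$ and has order at least $1000(j+2)$.

\begin{lem}\label{drop}
Let $F\in\mathcal R_j$. There are rational functions $U_n$, without zeros or poles in $\overline\D$, such that as $n\to\infty$:
\begin{itemize}
\item[(a)] $FU_n^2\to F$ in $C^j(\overline\D)$;
\item[(b)] $\log U_n\to0$ in $H^2$ and uniformly on compact subsets of $\overline\D\setminus\{1\}$;
\item[(c)] $\sup_kk\big(d_{k-1}(FU_n^2)^2-d_k(FU_n^2)^2\big)\to\infty$.
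\end{itemize}
\end{lem}

\begin{proof}
Constants may depend on $F$ and $j$. Let $l$ be the order of the zero of $F$, let $Z=\{\zeta:\zeta^n=1,\ |1-\zeta|\le n^{-1/20}\}$, and put
\[U=U_n=1+n^{-10}\sum_{\zeta\in Z}\frac1{1+n^{-40}-z\bar\zeta}.\]
Then $\re U\ge1$ on $\overline\D$, and $\re U\gtrsim n^{30}$ on $B(\zeta,n^{-40})$ for each $\zeta\in Z$.

The derivatives of $F$ of order at most $j$ are $O(|1-z|^{l-j})$. Those of $U^2-1$ are $O(n^{40(j+2)})$ everywhere, and $O(n^{-9}|1-z|^{-j-2})$ where $|1-z|>2n^{-1/20}$. Since $l-j>800(j+2)$, we get (a). Part (b) follows from $|\log U|^2\lesssim|U-1|$ and $\int_\T|U-1|\,dm\lesssim n^{-9}\log n$.

For (c), put $f=FU^2$, $\Delta=\lceil n^{1/5}\rceil$ and $k=n-\Delta-l-1$. Let $p_k$ be the approximant to $1/f$, and $q=(1-z)^lp_k$. Since $\|p_kf\|\le1$, we have $\|q\|\le\|qU^2\|\lesssim1$, and so $|q|\lesssim n$ and $|q'|\lesssim n^2$ on $\overline\D$. Integrating $|qU^2|^2$ over $B(\zeta,n^{-40})$ shows that $|q|\lesssim n^{-20}$ at some point of this set, and hence at $\zeta$, for every $\zeta\in Z$. The polynomial $\tilde q=q\cdot((1+z)/2)^\Delta$ has degree less than $n$. It is $O(n^{-20})$ at \emph{all} the $n$-th roots of unity, because the second factor is at most $\exp(-n^{1/10}/8)$ at those outside $Z$. At $z_0=1-1/\Delta$, Lagrange's formula gives
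\[\tilde q(z_0)=\frac1n\sum_{\zeta^n=1}\tilde q(\zeta)\frac{1-z_0^n}{1-z_0\bar\zeta}=O(n^{-19}).\]
As $((1+z_0)/2)^\Delta\ge1/2$ and $U(z_0)=O(1)$, we get $(p_kf)(z_0)\to0$. Point evaluation at $z_0$ has norm at most $\Delta$, so for large $n$,
\begin{equation}\label{before}
d_{n-\Delta-l-1}(f)\ge1/(2\Delta).
\end{equation}

Next let $\sigma=\Delta^{-2}\sum_{0\le i<\Delta^2}z^i$, and let $p$ be the product of $((1-\sigma)/(1-z))^l$ and the Taylor polynomial of degree $\Delta^2$ of $(1-z)^l/F$. Then $\deg p\le(l+1)\Delta^2$, $|pF|\lesssim1$, and $\|1-pF\|\lesssim\Delta^{-2}\sqrt{\log n}$. We have
\[1-(1-z^n)pf=(1-pF)+z^npF-pF(1-z^n)(U-1)(U+1).\]
Here $\|z^n\|\le n^{-1/2}$, $|(1-z^n)(U-1)|\le n^{-8}$ and $\|U+1\|\lesssim1$. Therefore
\begin{equation}\label{after}
d_{n+(l+1)\Delta^2}(f)=o(1/\Delta).
\end{equation}
The indices in \eqref{before} and \eqref{after} differ by $O(\Delta^2)$. So $d_{k-1}(f)^2-d_k(f)^2\gtrsim\Delta^{-4}$ for some $k\ge n/2$, and $n\Delta^{-4}\to\infty$.
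\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Start with $f_0=(1-z)^{2000}$. Given $f_{j-1}\in\mathcal R_{j-1}$, multiply it by $((1-z)/(1+\rho-z))^{1000}$ to obtain $F\in\mathcal R_j$. As $\rho\to0^+$, $F\to f_{j-1}$ in $C^j(\overline\D)$, and $\log(F/f_{j-1})\to0$ in both senses of Lemma \ref{drop}(b). Now apply Lemma \ref{drop} to $F$. We obtain $f_j\in\mathcal R_j$ and an index $k_j$ such that
\begin{equation}\label{jump}
k_j\big(d_{k_j-1}(f_j)^2-d_{k_j}(f_j)^2\big)>j,
\end{equation}
while $\|f_j-f_{j-1}\|_{C^j}$, $\|\log(f_j/f_{j-1})\|_{H^2}$ and $\sup_{|1-z|\ge1/j}|\log(f_j/f_{j-1})|$ are as small as we wish. If these quantities decrease fast enough, then $f_j$ converges in $C^\infty(\overline\D)$ to a function $f$ that vanishes only at $1$, has $\log f\in H^2$, and satisfies \eqref{jump} in place of $f_j$ for every $j$.

Let $d\mu=|f|^2dA/\pi$, $x\in\T\setminus\{1\}$ and $K=K_{k-1}(\cdot,x)$. Since $f$ is bounded, $K(x)\gtrsim k^2$. On the disc $D'=\{|z-x/2|<1/2\}$, $|f|$ is bounded below and $\delta(z)\ge1/2-|z-x/2|$. Expanding $K$ in powers of $z-x/2$, we get
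\[K(x)^2\lesssim k^3\int_{D'}|K|^2\big(1/2-|z-x/2|\big)\,dA\lesssim k^3\int(1-|z|^2)|K|^2d\mu ,\]
with constants depending on $x$. By \eqref{lower}, $|P_k(x)|^2\gtrsim k$. Finally, $p_k-p_{k-1}=c_kP_k$ with $|c_k|^2=d_{k-1}(f)^2-d_k(f)^2$. Hence $|p_{k_j}(x)-p_{k_j-1}(x)|^2\gtrsim j$, and the sequence $p_n(x)$ is unbounded.
\end{proof}

\section{Concluding remarks}\label{Sec7}

We end with some comments and questions.
\begin{itemize}
\item[(A)] What separates the disc from the circle in our argument is \eqref{D2}, which says that a fixed proportion of the mass of each Carleson box lies well inside $\D$. This is the source of the exponent $\eps$. By \cite{De}, Theorem \ref{carleson} and Corollary \ref{Ainfty} fail when $\nu$ is replaced by $m$.
\item[(B)] We have proved Theorem \ref{carleson} only for $H^2$. Does it hold in $H^p$ for every $1<p<\infty$? Correspondingly, can the hypothesis $\log f\in H^2$ in Theorem \ref{opa} be weakened to $\log f\in H^p$ for some $p>1$?
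\item[(C)] It would be interesting to know for which Jordan domains Theorem \ref{main} has an analogue. Our proof uses the circle through Fourier multipliers and through the identity \eqref{CD}.
\item[(D)] Our positive results say nothing about the Wiener norm of $1-p_nf$. We do not know whether it stays bounded in $A^2$ when $f$ is a polynomial without zeros in $\D$ times an invertible element of the analytic Wiener algebra.
\end{itemize}

\end{document}
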